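# Cavalieri's sine formula without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in all degrees and genera, of Cavalieri's formula for Hodge-type integrals on spaces of admissible covers of $\mathbb P^1$. Mumford's parity argument, applied to a fibre of the cover, shows that the generating series for disconnected covers satisfies $Z_d(-x)=e^{\binom d2x}Z_d(x)$. This forces $\sum Z_dt^d$ to be the $q$-exponential, and the formula follows by taking its logarithm.

## 1. Introduction

We work over $\mathbb C$, with rational Chow groups. Let $\overline{\mathrm{Adm}}_{g,d}(\mu_1,\dots,\mu_n)$ be the Abramovich–Corti–Vistoli stack of connected admissible covers of a parametrized $\mathbb P^1$, of genus $g$ and degree $d$, with labelled branch points of profiles $\mu_1,\dots,\mu_n$. Write $\tau$ for simple branching. Let $\pi$ be the projection from the universal covering curve and $f$ its map to $\mathbb P^1$. Let $\mathrm{ev}_1$ be the position of the first branch point. Following [C1], put

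$$I_d(g)=\int_{\overline{\mathrm{Adm}}_{g,d}((d),\tau^{2g+d-1})}\mathrm{ev}_1^*(\infty)\;c_{2g+d-1}\big(R^1\pi_*f^*(\mathcal O\oplus\mathcal O(-1))\big),$$

$$J_d(g)=\int_{\overline{\mathrm{Adm}}_{g,d}(\tau^{2g+2d-2})}c_{2g+2d-2}\big(R^1\pi_*f^*(\mathcal O(-1)\oplus\mathcal O(-1))\big).$$

**Theorem.** For every $d\ge1$,

$$\mathcal I_d(x):=\sum_{g\ge0}I_d(g)\frac{x^{2g+d-1}}{(2g+d-1)!}=\frac{(-1)^{d-1}}{d}\,\frac{(2\sin(x/2))^d}{2\sin(dx/2)}.$$

**Corollary.** For every $d\ge1$,

$$\sum_{g\ge0}J_d(g)\frac{x^{2g+2d-2}}{(2g+2d-2)!}=d\,\mathcal I_d(x)^2=\frac1d\,\frac{(2\sin(x/2))^{2d}}{(2\sin(dx/2))^2}.$$

### Previous proofs

These formulas are due to Cavalieri. I know of three routes to the Theorem.

1. In [C1] it is conjectured for all $d$ and proved, with the Corollary, for $d=2,3$. Degree 2 compares two torus localizations. Degree 3 localizes an auxiliary integral, and uses degree 2 and two series of Hurwitz numbers. Each case ends by solving a differential equation.
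2. In [C2, Theorem 3 of the arXiv version] it is proved for all $d$. Localization reduces it to an identity among the simple Hurwitz series of all partitions of $d$. The proof also uses the ELSV formula [ELSV] and Hodge integrals evaluated by Faber and Pandharipande [FP].
3. The localizations of [C3] and [BCT] express $\mathcal I_d$ through one-part Hurwitz numbers and a series of $\lambda_g\lambda_{g-1}$ integrals. The Theorem then follows from the known values of both; see [BP] for the latter.

Grothendieck–Riemann–Roch (GRR) also gives recursive algorithms for Hodge integrals on spaces of covers [Z, LMN]. These keep track of Bernoulli coefficients, $\psi$-classes and boundary terms.

### What is new

The contribution is the proof. It treats all $d$ at once and uses no torus action, $\psi$-class, differential equation or previously evaluated Hodge integral. From GRR it needs only the parity of the Todd class. Its only enumerative input is that $S_d$ has $\binom d2$ transpositions. To my knowledge it is the first proof without localization.

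The new step is to write the integrand as a Chern class of a single K-theory class $V$ with two properties. It is self-dual up to the branch divisor (Lemma 1), and it depends only on the cover near one fibre (Lemma 2).

Several ideas are borrowed. The parity argument is Mumford's [Mu], and its twist by a line bundle is in the spirit of Coates–Givental [CG]. Branch divisors of families of maps are treated in [FnP]. The dimension count in Lemma 3, the passage to disconnected covers and the gluing in Section 5 appear in [BP, C1, C2]. The factor $e^{\binom d2x}$ is the one-row framing factor of the Mariño–Vafa formula, which arises in [LLZ, OP] through localization.

## 2. Set-up

### The spaces

The Fulton–MacPherson space $\mathbb P^1[n]$ parametrizes stable $n$-pointed trees $X$ of rational curves with a degree one map $\epsilon:X\to\mathbb P^1$. Let $B_r\subset\mathbb P^1[r+1]$ be the locus of $(X,\epsilon,p_0,\dots,p_r)$ with $\epsilon(p_0)=\infty$, and put $z_i=\epsilon(p_i)$. Then $B_r$ is a smooth compactification of the space of distinct points $z_1,\dots,z_r\in\mathbb C$.

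Let $M_{d,r}$ be the stack of degree $d$ admissible covers $C\to X$ of these trees that are simply branched over $p_1,\dots,p_r$. **We allow $C$ to be disconnected, and we allow any profile over $p_0$.** Let $f:C\to\mathbb P^1$ be the composite with $\epsilon$. By definition, $I_d(g)$ is an integral over the part of $M_{d,2g+d-1}$ with profile $(d)$ over $p_0$.

We use the basic structure of these stacks [ACV]. The stack $M_{d,r}$ is smooth and proper of dimension $r$, and is flat over $B_r$ with finite fibres. Over distinct points $z_1,\dots,z_r\in\mathbb C$ it is étale. The fibre there consists of all $r$-tuples of transpositions in $S_d$ modulo conjugation, so each tuple has weight $1/d!$. There is no condition on the product of the tuple, because the profile over $p_0$ is free.

### Riemann–Roch

Let $\pi:C\to M$ be a generically smooth family of nodal curves over a smooth base, and put $K=c_1(\omega_\pi)$. For a line bundle $L$ on $C$, GRR [Fu, §18.3] and Mumford's computation [Mu, §5] give

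$$\mathrm{ch}(R\pi_*L)=\pi_*\big(e^{c_1(L)}\,\mathrm{td}\big),\qquad \mathrm{td}=1-\tfrac12K+(\text{terms of even degree}\ge2).\tag{1}$$

Here is the reason for the parity. The class $T_\pi-\omega_\pi^{-1}$, with $T_\pi$ the virtual tangent bundle, has $c_1=0$ and vanishes off the nodes. So its Todd class is $1+N$, with $N$ even and supported on the nodes. The residue shows that $K$ vanishes there. Hence $\mathrm{td}=K/(e^K-1)+N$.

Recall that for any K-theory class $A$,

$$\log c(A)=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k(A).\tag{2}$$

For $L=\mathcal O$, (1) and (2) give Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$, where $\mathbb E^\vee=R^1\pi_*\mathcal O$.

### The class $V$

For a family of maps $f$ from nodal curves to $\mathbb P^1$, nonconstant on each connected component, define

$$V=R\pi_*\mathcal O-R\pi_*f^*\mathcal O(-1).$$

This class commutes with base change and is additive under disjoint unions of curves. It has two further properties.

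**(a)** *Discarding a subcurve mapped to $\infty$ does not change $V$.* Indeed, $V$ is the direct image of the complex $f^*[\mathcal O(-1)\to\mathcal O]$ given by a section vanishing at $0$. This complex is exact away from $f^{-1}(0)$.

**(b)** *Two families over complete bases that agree over dense open subsets give the same Chern numbers of $V$.* Indeed, contracting unstable components does not change $V$, so $V$ is pulled back from the separated stack of stable maps. The two bases push forward to the same cycle on that stack.

For a polynomial or power series $P$ in the Chern classes of $V$, put

$$\langle P\rangle_d=\sum_{r\ge0}\frac{x^r}{r!}\int_{M_{d,r}}P,\qquad Z_d(x)=\langle c(V)\rangle_d.$$

Since $\dim M_{d,r}=r$, we have $\langle c(V^\vee)\rangle_d=Z_d(-x)$.

## 3. Three lemmas

On $M_{d,r}$ put $H=\sum_{i=1}^rz_i^*[\mathrm{pt}]$.

**Lemma 1.** $H=-2c_1(V)$ and $c(V^\vee)=e^Hc(V)$.

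*Proof.* Put $h=f^*[\mathrm{pt}]$. Since $h^2=0$, we have $1-e^{-h}=h$, and (1) gives $\mathrm{ch}_k(V)=\pi_*(h\cdot\mathrm{td}_k)$. This vanishes for odd $k\ge3$, and $\mathrm{ch}_1(V)=-\frac12\pi_*(hK)$. Dualizing changes the signs of the odd Chern characters, so (2) gives

$$\log c(V^\vee)-\log c(V)=-2c_1(V)=\pi_*(hK).$$

It remains to show that $\pi_*(hK)=H$. The divisor $R$ of the relative differential $df$ has class $K+2h$, so $hK=hR$. Push $R$ forward by $(\pi,f):C\to M_{d,r}\times\mathbb P^1$. Its vertical components are swept out by curves contracted by $f$, so they push forward to zero. Its horizontal components give the graphs of $z_1,\dots,z_r$, each once, and a divisor supported on $M_{d,r}\times\{\infty\}$. Intersecting with $M_{d,r}\times\{0\}$ gives $H$. ∎

**Lemma 2.** $\langle HP\rangle_d=\binom d2x\,\langle P\rangle_d$ for every $P$.

*Proof.* By symmetry of the branch points, it suffices to show for $r\ge1$ that

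$$\int_{M_{d,r}}z_r^*[\infty]\cdot P=\binom d2\int_{M_{d,r-1}}P.\tag{3}$$

The locus $z_r=\infty$ in $B_r$ is the union of the boundary divisors $D_S$ with $r\in S\subset\{1,\dots,r\}$. On $D_S$, the point $p_0$ and the points $p_i$ with $i\in S$ lie on a subtree contracted to $\infty$.

Let $D$ be a reduced irreducible component of the divisor $z_r^*[\infty]$ on $M_{d,r}$. It lies over some $D_S$. Discard the subtree and its preimage, and take the attaching node as the new $p_0$. This defines a morphism $\rho:D\to M_{d,r-|S|}$, and $V|_D=\rho^*V$ by (a). Since $\dim D=r-1$, we get $\int_DP=0$ unless $S=\{r\}$.

Let $\Delta$ be the part of $z_r^*[\infty]$ over $D_{\{r\}}$, with its multiplicities. Then (3) follows once we show

$$\rho_*\Delta=\tbinom d2\,[M_{d,r-1}].$$

Both sides are top-dimensional cycles, so we may compare their fibres over general $z_1,\dots,z_{r-1}$. Fix these points and let $z_r\to\infty$ along a ray. By conservation of number, the covers branched at $z_1,\dots,z_r$ tend, as a zero-cycle, to the fibre of $\Delta$.

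These covers are the tuples of transpositions $(\tau_1,\dots,\tau_r)$, each with weight $1/d!$. Over a fixed disc containing $z_1,\dots,z_{r-1}$, a cover does not change as $z_r$ moves. So $\rho$ sends its limit to the cover $(\tau_1,\dots,\tau_{r-1})$. Each such tuple arises from exactly $\binom d2$ choices of $\tau_r$, as required. ∎

Since $H=-2c_1(V)$, Lemma 2 can be iterated. It gives $\langle e^Hc(V)\rangle_d=e^{\binom d2x}\langle c(V)\rangle_d$. By Lemma 1, this says

$$\boxed{Z_d(-x)=e^{\binom d2x}\,Z_d(x).}\tag{4}$$

We now relate $Z_d$ to the integrals in the Theorem. Put

$$W_d(x)=\sum_{g\ge0}(-1)^gI_d(g)\frac{x^{2g+d-1}}{(2g+d-1)!}.$$

**Lemma 3.** A component of $M_{d,r}$ contributes to $Z_d$ only if each connected component of the cover has exactly one point over $p_0$. Moreover,

$$1+\sum_{d\ge1}Z_d\,t^d=\exp\sum_{d\ge1}W_d\,t^d.\tag{5}$$

*Proof.* Consider first connected covers of genus $g$ with $\ell$ points over $p_0$. Riemann–Hurwitz gives $r=2g+d-2+\ell$. The bundle $f^*\mathcal O(-1)$ has no nonzero section on any fibre, so $F=R^1\pi_*f^*\mathcal O(-1)$ is a vector bundle of rank $g+d-1$. We have $V=\mathcal O-\mathbb E^\vee+F$, and Mumford's relation gives

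$$c(V)=c(\mathbb E)\,c(F).\tag{6}$$

This class has no terms above degree $2g+d-1$, so its integral vanishes for $\ell>1$. For $\ell=1$ the integral is $\int c_g(\mathbb E)c_{g+d-1}(F)=(-1)^gI_d(g)$. Thus connected covers contribute $W_d$ to $Z_d$.

Now consider covers with $k$ connected components. Number the components, which can be done in $k!$ ways. Fix their degrees and the distribution of the $r$ labelled branch points among them. The resulting stack shares a dense open subset with a product of $k$ stacks of connected covers. By (b) and additivity, $\int c(V)$ is the product of the $k$ connected integrals.

This holds on each irreducible component, which proves the first assertion. It also shows that covers with $k$ components contribute $\frac1{k!}\big(\sum_dW_dt^d\big)^k$ to the left side of (5). ∎

## 4. Proof of the Theorem

By definition,

$$W_1=1,\qquad W_d(-x)=(-1)^{d-1}W_d(x).\tag{7}$$

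Put $q=e^x$. We show that (4), (5) and (7) have only one solution in $\mathbb Q[[x]]$, and then write it down.

*Uniqueness.* By (5), $Z_d=W_d+Q_d$, where $Q_d$ is a polynomial in $W_1,\dots,W_{d-1}$. By (4) and (7),

$$\Big((-1)^{d-1}-q^{\binom d2}\Big)W_d(x)=q^{\binom d2}Q_d(x)-Q_d(-x).\tag{8}$$

For $d\ge2$ the first factor is a nonzero element of the domain $\mathbb Q[[x]]$. So $W_d$ is determined by induction.

*The solution.* Take Euler's $q$-exponential

$$E(t)=\sum_{d\ge0}\frac{t^d}{[d]!},\qquad [d]!=\prod_{k=1}^d(1+q+\dots+q^{k-1}).$$

Replacing $q$ by $q^{-1}$ multiplies $[d]!$ by $q^{-\binom d2}$, so the coefficients $1/[d]!$ satisfy (4). Comparing coefficients shows that $E(qt)=\big(1-(1-q)t\big)E(t)$. Taking logarithms gives

$$\log E(t)=\sum_{d\ge1}\frac{(1-q)^d}{d\,(1-q^d)}\,t^d,$$

and these coefficients satisfy (7). By uniqueness,

$$Z_d=\frac1{[d]!},\qquad W_d=\frac{(1-q)^d}{d\,(1-q^d)}.$$

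Finally, $W_d(ix)=i^{d-1}\mathcal I_d(x)$ by definition. Substituting $1-e^{iy}=-2i\,e^{iy/2}\sin(y/2)$ for $y=x$ and $y=dx$ gives the Theorem. ∎

**Example.** In the two degrees treated in [C1], we have $Q_2=\frac12$ and $Q_3=W_2+\frac16$. The whole computation (8) is then

$$(1+q)W_2=\frac{1-q}2,\qquad (1-q^3)W_3=(1+q^3)W_2+\frac{q^3-1}6=\frac{(1-q)^3}3.$$

This gives $\mathcal I_2=-\frac12\tan\frac x2$ and $\mathcal I_3=\frac43\sin^3\frac x2\big/\sin\frac{3x}2$, in agreement with [C1].

## 5. Proof of the Corollary

We break the target in two and count as in Lemma 2. Put $r=2g+2d-2$. For $s\in\mathbb P^1\setminus\{0\}$, let $Y_s\subset\mathbb P^1\times\mathbb P^1$ be the curve $uv=s$. It is smooth for finite $s$, and $Y_\infty=\{v=\infty\}\cup\{u=\infty\}$.

Let $\mathcal B_s$ be the space of $r$-pointed genus zero stable maps of degree one onto $Y_s$. These spaces form a proper flat family, since they arise from the family $Y_s$ by repeatedly taking the universal curve. We have $\mathcal B_1=\mathbb P^1[r]$. The components of $\mathcal B_\infty$ are copies of $B_a\times B_b$ with $a+b=r$, one for each distribution of the marks between the two sides.

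Let $\mathcal N_s\to\mathcal B_s$ be the stack of connected degree $d$ admissible covers simply branched at the marks. This family is again proper and flat. The projections $u$ and $v$ give two versions $V'$ and $V''$ of the class $V$, and the number

$$n=\int_{\mathcal N_s}c(V')\,c(V''^\vee)$$

is independent of $s$.

At $s=1$ we have $V'=V''=V$. By (6) and Mumford's relation,

$$n=\int_{\mathcal N_1}c(F)\,c(F^\vee)=(-1)^{g+d-1}J_d(g).$$

At $s=\infty$, consider the part of the cycle $[\mathcal N_\infty]$ over one copy of $B_a\times B_b$. Cutting at the node maps it to $M_{d,a}\times M_{d,b}$. By (a), $V'$ and $V''$ are pulled back from the first and second factors respectively.

To find the pushforward of this cycle, fix general $u$-coordinates for the $a$ marks and general $v$-coordinates for the $b$ marks. For large $|s|$, the circle $|u|=|v|$ cuts $Y_s$ into two discs, each containing one set of marks. A cover of $Y_s$ is a pair of covers of these discs together with an isomorphism over the circle. The pair does not change as $s\to\infty$. So the multiplicity of the pushforward at a pair of covers is the number of such isomorphisms that yield a connected cover.

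By Lemma 3, we need only consider pairs in which every connected component has a single boundary circle. Such a pair glues to a connected cover only if both of its members are connected. In that case there are exactly $d$ isomorphisms. Write $a=2g_1+d-1$ and $b=2g_2+d-1$. Dualizing $V''$ contributes the sign $(-1)^b=(-1)^{d-1}$, so

$$n=d\sum_{g_1+g_2=g}\binom r{2g_1+d-1}(-1)^{g_1}I_d(g_1)\cdot(-1)^{g_2+d-1}I_d(g_2).$$

Comparing the two values of $n$ gives

$$J_d(g)=d\sum_{g_1+g_2=g}\binom{2g+2d-2}{2g_1+d-1}I_d(g_1)\,I_d(g_2).$$

Together with the Theorem, this is the Corollary. ∎

## References

- **[ACV]** D. Abramovich, A. Corti, A. Vistoli, *Twisted bundles and admissible covers*, Comm. Algebra 31 (2003), 3547–3618.
- **[BCT]** A. Bertram, R. Cavalieri, G. Todorov, *Evaluating tautological classes using only Hurwitz numbers*, arXiv:math/0608656.
- **[BP]** J. Bryan, R. Pandharipande, *The local Gromov–Witten theory of curves*, J. Amer. Math. Soc. 21 (2008), 101–136.
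- **[C1]** R. Cavalieri, *Hodge-type integrals on moduli spaces of admissible covers*, Geom. Topol. Monogr. 8 (2006), 167–194; arXiv:math/0411500.
- **[C2]** R. Cavalieri, *A topological quantum field theory of intersection numbers on moduli spaces of admissible covers*, Algebra Number Theory 1 (2007), 35–66; arXiv:math/0512225.
- **[C3]** R. Cavalieri, *Generating functions for Hurwitz–Hodge integrals*, arXiv:math/0608590.
- **[CG]** T. Coates, A. Givental, *Quantum Riemann–Roch, Lefschetz and Serre*, Ann. of Math. 165 (2007), 15–53.
- **[ELSV]** T. Ekedahl, S. Lando, M. Shapiro, A. Vainshtein, *Hurwitz numbers and intersections on moduli spaces of curves*, Invent. Math. 146 (2001), 297–327.
- **[FP]** C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000), 173–199.
- **[FnP]** B. Fantechi, R. Pandharipande, *Stable maps and branch divisors*, arXiv:math/9905104.
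- **[Fu]** W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- **[LLZ]** C.-C. M. Liu, K. Liu, J. Zhou, *A proof of a conjecture of Mariño–Vafa on Hodge integrals*, arXiv:math/0306434.
- **[LMN]** Y. Len, S. Molcho, N. Nabijou, *Hodge integrals on admissible covers and tautological projections of Prym classes*, arXiv:2609.17703.
- **[Mu]** D. Mumford, *Towards an enumerative geometry of the moduli space of curves*, in Arithmetic and Geometry II, Birkhäuser, 1983, 271–328.
- **[OP]** A. Okounkov, R. Pandharipande, *Hodge integrals and invariants of the unknot*, Geom. Topol. 8 (2004), 675–699.
- **[Z]** J. Zhou, *On computations of Hurwitz–Hodge integrals*, arXiv:0710.1679.
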